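\documentclass[aps,prd,nofootinbib,notitlepage,11pt]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\f}{\phi}
\newcommand{\vr}{\varrho}
\newcommand{\del}{\partial}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{On the nonlinear conservation of the curvature perturbation $\zeta$\\ through reheating and horizon re-entry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The comoving curvature perturbation diverges at the turning points of an oscillating inflaton. The smooth gauges known to cure this problem give a conservation law in the free theory and outside the horizon. We remove both restrictions for potentials with a nonzero mass $m$ at the minimum. We consider exact solutions of Einstein's equations with smooth initial data of arbitrary amplitude, whose wavelength is of order $1/\ve$ in Hubble units. For small $\ve$ we prove that the solution stays regular over a number of oscillations of order $\ve^{-3}$, for as long as an associated dust spacetime is smooth. If the amplitude is small, this extends arbitrarily far beyond horizon re-entry. For adiabatic data, the change of the nonlinear $\z$ after any given time is at most a constant times the value of $k^2/(a^2mH)$ at that time. The error is therefore set by the Jeans scale instead of the Hubble scale, and it remains $O(\ve^2)$ when the density contrast becomes large. For general data, the same bound holds for the difference between $\z$ and its separate universe value. No symmetry or analyticity is assumed. We also obtain a nonlinear version of the smooth slicing of the free theory.
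\end{abstract}

\maketitle

\section{\leftline{Introduction}}

Inflation is predictive because its fluctuations can be carried across the poorly known epochs that follow it. This is done with the curvature perturbation $\z$, which is constant outside the horizon in linear theory and, at the leading order of the gradient expansion, also at the nonlinear level \cite{sb,lms}.

The first of these epochs already causes a difficulty. While the inflaton oscillates, $\dot\f$ vanishes twice in each period, and at these instants the comoving variable of \cite{mal} diverges. In linear theory the superhorizon modes are nevertheless constant away from the resulting spikes \cite{kh,fb}. Algan, Kaya and Kutluk \cite{akk} removed the spikes by replacing the comoving condition with $c(t)\varphi+d(t)P_\varphi=0$, where $\varphi$ is the inflaton fluctuation and $P_\varphi$ is its momentum. They obtained a smooth $\z$ with a constant superhorizon mode. Their construction is limited to the free theory.

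One expects much more to be true when the inflaton has a mass $m$ at the minimum of its potential. Floquet analysis and numerical integration indicate that the linear $\z$ stays constant inside the horizon, provided $k/a\ll\sqrt{mH}$ \cite{jlm,efg}. For a barotropic fluid, and in particular for dust, Langlois and Vernizzi \cite{lv} found a nonlinear variable that is conserved on all scales. Moreover, an oscillating field obeys the nonlinear dust equations above its Jeans length, once one inserts an oscillatory ansatz, averages over time and drops corrections in $H/m$ \cite{gm,nhp}. These derivations give no bound on the error, and they do not apply at the end of inflation, where $H\sim m$. The gradient expansion does apply there, but it fails at horizon re-entry. To our knowledge, no estimate in the literature follows the nonlinear $\z$ from one regime to the other.

In this work we prove such an estimate for exact solutions of the Einstein-scalar equations. For adiabatic data it reads
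\begin{equation}\label{intro}
|\z(t_2,x)-\z(t_1,x)|\le C\,\frac{k^2}{a^2mH}\bigg|_{t=t_1},\qquad t_1\le t_2,
\end{equation}
where $1/k$ is the comoving scale of the data. The constant $C$ is independent of the number of oscillations between $t_1$ and $t_2$. The time $t_1$ may lie in inflation, while $t_2$ may lie well after re-entry, in the stage of nonlinear collapse. Since the right hand side decreases during reheating, the conservation law becomes more accurate as the perturbation approaches the horizon.

The variable we use is the dust variable of \cite{lv}, evaluated along geodesics. We also borrow three tools. These are the hyperbolic form of Einstein's equations in a geodesic frame \cite{fs}, the use of a high order approximate solution to overcome the growth in an energy estimate (see e.g.\ \cite{fl}), and the averaging of homogeneous oscillating cosmologies (see e.g.\ \cite{ren}). They can be combined because, at unit lapse, the inflaton mass drops out of the energy estimates at every order of differentiation.

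\section{\leftline{Single Scalar Field Models and Long Wavelength Data}\\ \leftline{in the Synchronous Gauge}}\label{sec2}

In this section we fix the model and the class of initial data. The inflaton is minimally coupled and $8\pi G=1$. The potential is any smooth function with $V(0)=V'(0)=0$ and $V''(0)=m^2>0$. We choose the unit of length so that $m=1$, and write $V'(\f)=\f+\f^2W(\f)$ with $W$ smooth. The metric is
\begin{equation}\label{metric}
ds^2=-dt^2+\ve^{-2}h_{ij}\,dx^idx^j,
\end{equation}
where $x$ ranges over a fixed torus $T^3$. Thus $\ve$ plays the role of the comoving wavenumber $k$. With $K^i{}_j=\frac12h^{il}\dot h_{lj}$, $K=K^i{}_i$ and $\Pi=\dot\f$, the evolution equations are
\begin{align}
&\dot K^i{}_j+KK^i{}_j=V\delta^i_j-\ve^2\left(R^i{}_j-\del^i\f\,\del_j\f\right),\nonumber\\
&\dot\Pi+K\Pi+V'=\ve^2D^2\f,\label{adm}
\end{align}
and the constraints are
\begin{align}
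&{\cal C}\equiv\ve^2R+K^2-K^i{}_jK^j{}_i-2\rho=0,\qquad \rho=\tfrac12\Pi^2+V+\tfrac12\ve^2\del^i\f\,\del_i\f,\nonumber\\
&{\cal C}_i\equiv D_jK^j{}_i-\del_iK-\Pi\,\del_i\f=0.\label{con}
\end{align}
Here $D_i$, $R_{ij}$ and the index positions refer to $h_{ij}$. Nothing in these equations is singular at $\Pi=0$.

The data $(h_{ij},K^i{}_j,\f,\Pi)$ are given at $t=1$. We assume the following:
\begin{enumerate}
\item[(a)] They are $C^\infty$ in $(\ve,x)$, including at $\ve=0$, they obey \eq{con}, and they contain no term linear in $\ve$.
\item[(b)] At $\ve=0$, where \eq{adm} is an ordinary differential equation for each $x$, every such ``separate universe'' has $(\f,\Pi)\neq(0,0)$, expands forever, and satisfies $(\f,\Pi,K)\to0$ as $t\to\infty$.
\end{enumerate}
Condition (b) says that inflation ends everywhere in the same minimum. The amplitude of the inhomogeneity and the initial shear are not restricted.

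It is convenient to use the variables $Y=(g_{ij},\chi^i{}_j,p,q)$ and the parameter $\la$ defined by
\begin{equation}\label{var}
g_{ij}=t^{-4/3}h_{ij},\qquad \chi^i{}_j=tK^i{}_j,\qquad p=t\f,\qquad q=t\Pi,\qquad \la=\ve\,t^{1/3}.
\end{equation}
We also set $\chi=\chi^i{}_i$ and $\vr=t^2\rho$. The evolution equations become
\begin{align}
&t\del_tg_{ij}=2g_{il}\chi^l{}_j-\tfrac43g_{ij},\nonumber\\
&t\del_t\chi^i{}_j=(1-\chi)\chi^i{}_j+t^2V(p/t)\,\delta^i_j-\la^2R^i{}_j[g]+\la^2t^{-2}g^{il}\del_lp\,\del_jp,\nonumber\\
&t\del_tp=tq+p,\nonumber\\
&t\del_tq=-tp+(1-\chi)q-p^2W(p/t)+\la^2t^{-1}\Delta_gp.\label{yeq}
\end{align}
For bounded $p$, the functions $t^2V(p/t)$ and $p^2W(p/t)$ and all their $p$-derivatives are bounded uniformly in $t\ge1$. The only large terms in \eq{yeq} are therefore $tq$ and $-tp$, which rotate the $(p,q)$ plane.

Below, a subscript $0$ denotes the solution at $\ve=0$. An estimate $O(\cdot)$ for a function of $x$ holds in every $C^r(T^3)$ norm, with constants independent of $t$ and $\ve$. We write $\|\cdot\|_s$ for the Sobolev norm of $H^s(T^3)$.

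In appendix \ref{apA} we show that $Y_0$ is bounded and that, as $t\to\infty$,
\begin{equation}\label{asy}
g_0=\hat g+O(t^{-1/2}),\qquad (\chi_0)^i{}_j=\tfrac23\delta^i_j+O(t^{-1/2}),\qquad \vr_0=\tfrac43+O(t^{-1/2}),
\end{equation}
where $\hat g$ is a smooth Riemannian metric. We call $\hat g$ the primordial metric. It is the output of the $\delta N$ formalism.

Let $a(t)$, $\bar\f(t)$, $\bar\rho(t)$ be a flat Friedmann solution obeying (b), normalized by $a/t^{2/3}\to1$, and let $H=\dot a/a$. Then $\la$ is comparable to $k/(aH)$, and horizon re-entry occurs when $\la$ is of order one, that is at $t\sim\ve^{-3}$. We define the nonlinear curvature perturbation by the energy in a comoving cell,
\begin{equation}\label{zeta}
e^{3\z}=\frac{\sqrt h\,\rho}{a^3\bar\rho}.
\end{equation}

We call the data adiabatic if at $\ve=0$ they reduce to $\f=\bar\f$, $\Pi=\dot{\bar\f}$ and $K^i{}_j=H\delta^i_j$. In that case $h_0=a^2\hat g$, and $\z_0=\frac13\ln\sqrt{\hat g}$ does not depend on time. Writing $\hat g=e^{2\z_0}e^\gamma$ with $\gamma$ traceless, one recognizes $\z_0$ as the variable of \cite{mal}. Adiabatic data exist for every $\hat g$. Indeed, if $\dot{\bar\f}>0$ at $t=1$, then
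\begin{equation}\label{data}
h_{ij}=a^2\hat g_{ij},\qquad K^i{}_j=H\delta^i_j,\qquad \f=\bar\f,\qquad \Pi=\left(\dot{\bar\f}^2+\ve^2R[h]\right)^{1/2}
\end{equation}
solves \eq{con} exactly for small $\ve$. If $\dot{\bar\f}<0$ one takes the other root.

\section{\leftline{The Breakdown of the Gradient Expansion at Re-entry}}\label{sec3}

Let us solve \eq{yeq} as a formal series $Y=\sum_j\ve^jY_j$, whose initial values are the Taylor coefficients of the data. For $j\geq1$, $Y_j$ obeys the linearization of the $\ve=0$ equations about $Y_0$. Its source is a polynomial in the lower coefficients and their spatial derivatives, with bounded coefficients. Each term has total order $j$ if $\la^2$ is counted as being of order two.

In appendix \ref{apA} we prove that a source of size $O(t^\nu)$ with $\nu>0$ produces a solution of size $O(t^\nu)$. By induction, and by (a),
\begin{equation}\label{yj}
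Y_1=0,\qquad Y_j=O(t^{j/3}).
\end{equation}
The series also satisfies the constraints. The contracted Bianchi identity and \eq{adm} give
\begin{equation}
\dot{\cal C}=-2K{\cal C}+2\ve^2D^i{\cal C}_i,\qquad \dot{\cal C}_i=-K{\cal C}_i+\tfrac12\del_i{\cal C}.
\end{equation}
If ${\cal C}$ and ${\cal C}_i$ vanish below a given order in $\ve$, the first equation makes ${\cal C}$ vanish at that order, and the second then does the same for ${\cal C}_i$.

By \eq{yj}, the gradient expansion is a series in $\la$. This growth is real, since the density contrast is of order $\la^2$ (see \eq{delta}). Two difficulties follow. First, each order uses more derivatives of the data, so the series need not converge and does not by itself describe an exact solution. Second, at re-entry all orders are equally important, and the natural estimate $O(\la^2)$ for the change of $\z$ says nothing.

The dynamics at re-entry is instead governed by the equations of irrotational dust. In the time $\tau=\ve^3t=\la^3$, for the metric $-d\tau^2+\tau^{4/3}g_{ij}dx^idx^j$ and the density $\vr/\tau^2$, these are
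\begin{align}
&\tau\del_\tau g_{ij}=2g_{il}\chi^l{}_j-\tfrac43g_{ij},\qquad \tau\del_\tau\vr=(2-\chi)\vr,\nonumber\\
&\tau\del_\tau\chi^i{}_j=(1-\chi)\chi^i{}_j+\tfrac12\vr\,\delta^i_j-\la^2R^i{}_j[g],\nonumber\\
&\la^2R[g]+\chi^2-\chi^i{}_j\chi^j{}_i=2\vr,\qquad D_j\chi^j{}_i=\del_i\chi.\label{dust}
\end{align}
We impose the conditions of an isotropic big bang (see \cite{cdlp,at}),
\begin{equation}\label{bb}
g=\hat g+O(\la^2),\qquad \chi^i{}_j=\tfrac23\delta^i_j+O(\la^2),\qquad \vr=\tfrac43+O(\la^2),\qquad \tau\to0.
\end{equation}
Such a solution is unique by appendix \ref{apC}, and its existence for small $\tau$ will be a by-product of the next section. Let $0<\la<L_*(\hat g)$ be the largest interval on which it is smooth. The endpoint $L_*$, which may be infinite, depends only on the primordial metric.

\section{\leftline{A Variable Conserved Beyond the Hubble Scale}}\label{sec4}

In this section we prove our main result.

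\medskip

{\it Let the data obey (a) and (b). Then $L_*(\hat g)>0$, and for every $L<L_*(\hat g)$ and all sufficiently small $\ve$ the following statements hold.

(i) A smooth exact solution of the form \eq{metric} exists for $1\le t\le(L/\ve)^3$, and it obeys
\begin{equation}\label{main1}
Y=Y_0+O(\la^2),\qquad g^{-1}=O(1).
\end{equation}

(ii) For $1\le t_1\le t_2\le(L/\ve)^3$ one has $\z-\z_0=O(\ve^2)$ and
\begin{equation}\label{main2}
(\z-\z_0)(t_2)-(\z-\z_0)(t_1)=O\!\left(\ve^2t_1^{-1/3}\right).
\end{equation}
Here $\z_0=\frac13\ln\sqrt{\hat g}+O(1/t)$, and $\z_0$ is exactly constant for adiabatic data.

(iii) As $\ve\to0$ at fixed $\tau\in(0,L^3]$, the fields $(g,\chi^i{}_j,\vr)$ converge, with all spatial derivatives, to the solution of \eq{dust} and \eq{bb}.

Statement (i) is false for $L>L_*$. Moreover, $L_*(\hat g)\to\infty$ as $\hat g_{ij}\to\delta_{ij}$ in $C^\infty$.}

\medskip

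The constants may depend on $V$, on the data and on $L$. Since $\ve^2t^{-1/3}$ is comparable to $k^2/(a^2mH)$, the bound \eq{intro} is the adiabatic case of \eq{main2}.

We begin with the energy estimates. Let $E_a=\ve t^{-2/3}f_a^i\del_i$ be an orthonormal spatial frame that is parallel transported along $\del_t$, with $f=g^{-1/2}$ at $t=1$. Let $\chi_{ab}$ be the frame components of $\chi^i{}_j$, let $\omega_{ab}$ be $t$ times the spatial connection coefficients, and let $\psi_a=tE_a\f$. Appendix \ref{apB} shows that, for any solution of \eq{adm} and \eq{con}, the vector $U=(f,\chi_{ab},\omega_{ab},\psi_a,p,q)$ obeys
\begin{equation}\label{hyp}
t\del_tU=\la A^i(U)\del_iU+tJU+Q(t,U).
\end{equation}
The matrices $A^i$ are symmetric and linear in $f$. The constant antisymmetric matrix $J$ rotates $(p,q)$. The function $Q$ vanishes at $U=0$, and it is bounded together with all its $U$-derivatives on bounded sets, uniformly in $t\ge1$.

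We apply $\del^\alpha$ with $|\alpha|\le s$ to \eq{hyp}, multiply by $\del^\alpha U$ and integrate over $T^3$. The large term $tJU$ contributes nothing, because $J$ is constant and antisymmetric. This is the reason for the choice \eq{metric}. A lapse depending on $x$ would multiply $J$ and produce commutators of order $t$. The other terms are handled by integration by parts and by the Moser inequalities \cite{tay},
\begin{align}
&\|[\del^\alpha,A]\del u\|_0\le C\left(\|\del A\|_{L^\infty}\|u\|_s+\|A\|_s\|\del u\|_{L^\infty}\right),\nonumber\\
&\|F(u)\|_s\le C(\|u\|_{L^\infty})\,\|u\|_s\qquad\text{for smooth $F$ with $F(0)=0$}.
\end{align}
Since $H^3\subset C^1$, we get for $s\ge3$
\begin{equation}\label{e1}
t\del_t\|U\|_s\le C\|U\|_s,
\end{equation}
where $C$ depends only on $s$ and on upper bounds for $\la$ and $\|U\|_3$. Similarly, if $U'$ solves \eq{hyp} up to a residual ${\cal R}$, then
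\begin{equation}\label{e2}
t\del_t\|U-U'\|_s\le C_0\|U-U'\|_s+\|{\cal R}\|_s,
\end{equation}
where $C_0$ depends only on $s$ and on upper bounds for $\la$, $\|U\|_s$ and $\|U'\|_{s+1}$.

A solution can be continued as long as $\|U\|_3$ is bounded. Indeed, \eq{e1} then bounds all higher norms on a finite time interval, and $f$ stays invertible because it obeys a linear ordinary differential equation. The fields thus extend smoothly to the end of the interval. Smooth data obeying the constraints have a smooth local development \cite{rin}, and Gaussian normal coordinates bring it to the form \eq{metric}.

We now control the solution for small $\la$. Taken alone, \eq{e2} allows a growth $t^{C_0}$, which is far too large at $t\sim\ve^{-3}$. We therefore compare $U$ with a long truncation of the series of section \ref{sec3}. The transport equation for $f$ is covered by appendix \ref{apA}. The fields $\omega$ and $\psi$ are $\la$ and $\la/t$ times expressions in $f$, $f^{-1}$, $\del f$ and $\del p$. Hence \eq{yj} gives a formal series $U=\sum_j\ve^jU_j$ with $U_j=O(t^{j/3})$. It solves \eq{hyp} order by order, because it solves both \eq{adm} and \eq{con}.

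Fix $s\ge3$ and put $B_s=1+\sup_t\|U_0\|_{s+1}$. Let $C_0$ be the constant of \eq{e2} for $\la\le1$ and for norms at most $B_s+1$. Choose an integer $M\geq2$ with $M+1>3C_0$, and set $U'=\sum_{j\le M}\ve^jU_j$. In the residual of $U'$ the linear term $tJU'$ leaves no remainder, so Taylor's theorem applied to the other terms gives ${\cal R}=O(\la^{M+1})$. At $t=1$ we have $U-U'=O(\ve^{M+1})$. Also $\|U'\|_{s+1}\le B_s$ for $\la\le c_s$, if $c_s\leq1$ is small enough. As long as $\|U-U'\|_s\le1$, \eq{e2} then yields
\begin{equation}\label{fuchs}
\|U-U'\|_s\le C\ve^{M+1}t^{C_0}+C\int_1^t\left(\frac t{t'}\right)^{C_0}\ve^{M+1}t'^{(M+1)/3}\,\frac{dt'}{t'}\le C'\la^{M+1}.
\end{equation}
We decrease $c_s$ until $C'c_s^{M+1}\le\frac12$. By continuity, the solution exists and \eq{fuchs} holds for all $\la\le c_s$, where $c_s$ does not depend on $\ve$. Since $Y_1=0$, this proves \eq{main1} in $H^s$ for $\la\le c_s$.

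An interval $c_s\le\la\le L$ has a length in $\ln t$ that is independent of $\ve$. So by \eq{e1}, a uniform bound on $\|U\|_3$ for $\la\le L$ implies uniform bounds on all the norms and on $f^{-1}$, and hence implies \eq{main1}. To prove (i), it remains to bound $\|U\|_3$.

To do this we first identify the limit $\ve\to0$. Suppose that $\ve_n\to0$ and that $\|U\|_3$ is uniformly bounded for $\la\le L_n$, where $L_n\to L'>0$. From \eq{adm} and \eq{yeq} one finds
\begin{equation}\label{vir}
t\del_t\vr=2\vr-\chi q^2+O(1/t),\qquad \vr=\tfrac12(p^2+q^2)+O(1/t),\qquad t\del_t\!\left(\frac{pq}t\right)=q^2-p^2+O(1/t).
\end{equation}
The term $tJU$ does not enter the equations for $G=(f,\chi_{ab},\omega_{ab})$. Thus $G$ and $\vr$ have bounded derivatives with respect to $\ln\tau$ in every $H^s$. We continue them as constants beyond $\tau=L_n^3$. By the Arzel\`a-Ascoli theorem, a subsequence converges in every $H^s$, uniformly on compact subsets of $0<\tau\le L'^3$.

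On such subsets $t=\tau/\ve_n^3\to\infty$. The last equation in \eq{vir} then shows that $q^2-p^2$ tends weakly to zero. Hence $q^2\rightharpoonup\vr$ and $t^2V(p/t)\rightharpoonup\vr/2$. The source $q\,\del_ip/t$ of the rescaled momentum constraint tends to zero. Passing to the limit in \eq{yeq}, \eq{vir} and \eq{con}, we obtain exactly \eq{dust}, while \eq{main1} and \eq{asy} give \eq{bb}. By uniqueness, the limit is the dust solution with primordial metric $\hat g$.

Taking $L_n=c_3$ proves that this dust solution exists, so $L_*\ge c_3$. The same argument shows that (i) cannot hold for any $L>L_*$, and that (i) implies (iii).

Now fix $L<L_*$. Choose $B$ strictly larger than the supremum of $\|G\|_3$ for the dust solution on $\la\le L$, and strictly larger than the bound on $\|G\|_3$ already obtained for $\la\le c_3$. We claim that, for small $\ve$, the inequality $\|G\|_3\le B$ on an interval $c_3\le\la\le L'\le L$ implies a uniform bound on $\|U\|_3$ there.

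The spatial curvature involves one derivative of $\omega$, and $H^2\subset L^\infty$. The Hamiltonian constraint therefore bounds $\sup|\vr|$ in terms of $B$. Choose $\delta>0$ such that $V\ge\f^2/4$ for $|\f|\le\delta$. At $\la=c_3$ we have $\f=O(\ve^3)$, and afterwards $V\le\vr/t^2$ prevents $|\f|$ from reaching $\delta$. It follows that $\sup|p|$ and $\sup|q|$ are bounded, and thus $\|p^2W(p/t)\|_3\le C\|p\|_3$. Apart from this term, the equations for $(\psi,p,q)$ in \eq{hyp} form a linear symmetric hyperbolic system whose coefficients, other than $tJ$, are bounded in $H^3$. The energy estimate for this system proves the claim.

Consequently the solution continues until either $\la=L$ or $\|G\|_3=B$. Suppose that the second alternative occurred, at $\la=L_n\le L$, for a sequence $\ve_n\to0$. We may assume $L_n\to L'$. The convergence established above would then give $\|G\|_3=B$ for the dust solution at $\la=L'$, contradicting the choice of $B$. This proves (i) and (iii).

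For the data \eq{data}, all the constants above are uniform when $\hat g$ runs through a sequence converging in $C^\infty$. We may thus repeat the argument by contradiction with $\ve_n\to0$ and $\hat g_n\to\delta_{ij}$ simultaneously. The limit is now the Einstein-de Sitter solution, for which $L_*=\infty$. So for any $L$, statement (i) holds for all small $\ve$ and all $\hat g$ close enough to the flat metric. This gives $L_*(\hat g)\ge L$ for these metrics.

We finally turn to the conservation law. The energy $\sqrt h\rho$ changes through the work of the oscillating pressure, and the leading part of this work is a total derivative. Indeed, \eq{adm} gives
\begin{align}
&\del_t(\sqrt h\,\rho)=\sqrt h\left[K\left(V-\tfrac12\Pi^2\right)+\ve^2D^i(\Pi\del_i\f)+\ve^2\left(\tfrac12Kh^{ij}-K^{ij}\right)\del_i\f\,\del_j\f\right],\nonumber\\
&\del_t(\sqrt h\,\f\Pi)=\sqrt h\left[\Pi^2-\f V'+\ve^2\f D^2\f\right].\label{two}
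\end{align}
The combination
\begin{equation}\label{N}
{\cal N}=\sqrt h\left(\rho+\tfrac12K\f\Pi\right)=\sqrt h\,\rho+\frac{\sqrt g\,\chi pq}{2t}
\end{equation}
therefore obeys the exact identity
\begin{align}
\dot{\cal N}={}&\sqrt h\left[K\left(V-\tfrac12\f V'\right)+\tfrac12\dot K\f\Pi\right]\nonumber\\
&+\ve^2\sqrt h\left[D^i(\Pi\del_i\f)+\left(\tfrac12Kh^{ij}-K^{ij}\right)\del_i\f\,\del_j\f+\tfrac12K\f D^2\f\right].\label{id}
\end{align}
Here $\dot K=-K^i{}_jK^j{}_i-\Pi^2+V$, by the trace of \eq{adm} and the Hamiltonian constraint.

Since $V-\frac12\f V'$ vanishes to third order at $\f=0$, the first line of \eq{id} has the form $t^{-2}{\cal F}(t,Y)$, where ${\cal F}$ and its $Y$-derivatives are bounded uniformly in $t$. By \eq{main1}, this line differs from its value at $\ve=0$ by $O(\la^2/t^2)$. The second line is also $O(\la^2/t^2)$, as one sees by inserting \eq{var}. Hence
\begin{equation}\label{key}
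\del_t({\cal N}-{\cal N}_0)=O(\la^2t^{-2})=O(\ve^2t^{-4/3}).
\end{equation}
The right hand side is integrable in time, although the perturbations themselves grow like $t^{2/3}$.

At $t=1$ we have ${\cal N}-{\cal N}_0=O(\ve^2)$. The last term in \eq{N} differs from its value at $\ve=0$ by $O(\la^2/t)=O(\ve^2t^{-1/3})$. So $X=\sqrt h\rho-\sqrt{h_0}\rho_0$ satisfies
\begin{equation}\label{X}
X=O(\ve^2),\qquad X(t_2)-X(t_1)=O(\ve^2t_1^{-1/3}).
\end{equation}
At $\ve=0$, \eq{id} gives $\dot{\cal N}_0=O(t^{-2})$. Together with \eq{asy}, this shows that $\sqrt{h_0}\rho_0=\frac43\sqrt{\hat g}+O(1/t)$, and likewise $a^3\bar\rho=\frac43+O(1/t)$. The function $\sqrt{h_0}\rho_0$ is bounded below by a positive constant, because $\rho_0$ is nonincreasing and is positive at late times. Since
\begin{equation}
3(\z-\z_0)=\ln\left(1+\frac{X}{\sqrt{h_0}\,\rho_0}\right),
\end{equation}
statement (ii) follows from \eq{X}. This completes the proof.

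\section{\leftline{Implications}}\label{sec5}

At any fixed $\la>0$ one has $1/t=O(\ve^3)$. Statement (ii) then gives
\begin{equation}\label{dens}
\frac{\rho}{\bar\rho}=\frac{a^3\sqrt{\hat g}}{\sqrt h}\left[1+O(\ve^2)\right]
\end{equation}
for all the data of section \ref{sec2}. The density and the volume element may each depart from their separate universe values by large factors, but their product does not. By (iii), in the limit $\ve\to0$ the potential and the history of inflation affect the geometry at re-entry only through $\hat g$. This justifies the nonlinear $\delta N$ prescription for these solutions. Solving \eq{dust} to first order in $\la^2$ gives the familiar growing mode \cite{cdlp}
\begin{equation}\label{delta}
\tfrac34\vr-1=\tfrac9{40}\la^2R[\hat g]+O(\la^4).
\end{equation}
At linear order this is $\delta\rho/\rho=\frac25(k/aH)^2\z$, which corresponds to a gravitational potential of magnitude $\frac35\z$, as in \cite{akk}.

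The order $\ve^2$ of the total change of the variable \eq{zeta} cannot be improved. For the data \eq{data}, the first equation in \eq{two} gives
\begin{equation}
\dot\z\big|_{t=1}=-\ve^2\,\frac{HV(\bar\f)}{\bar\rho^2}\,R[a^2\hat g]+O(\ve^4),
\end{equation}
so the coefficient of $\ve^2$ in $\z$ depends on time whenever $VR\neq0$.

Our estimates also provide a nonlinear version of the slicing of \cite{akk}. Take adiabatic data and define the inflaton phase $\theta=\arg(\Pi+i\f)$, with background value $\bar\theta$. By (ii) and \eq{vir}, $p^2+q^2$ is bounded away from zero after some time that is independent of $\ve$. From then on, \eq{yeq} gives $t\del_t\theta=t+O(1)$, so the phase is a good clock at the turning points as well. Moreover, $\theta-\bar\theta=O(\la^2)$. For small $\la$ this follows from \eq{main1}, and afterwards it follows from $t\del_t(\theta-\bar\theta)=O(1)$.

The equation $\theta(T,x)=\bar\theta(t)$ therefore has a unique smooth solution $T(t,x)$, and both $T-t$ and $\del_iT$ are bounded by $C\la^2$. These slices of uniform phase form a spacelike foliation, since their tilt relative to the synchronous slices is at most $C\la^3/t=C\ve^3$. The time derivatives of $\ln\sqrt h$ and $\ln\rho$ are $O(1/t)$. Hence, if \eq{zeta} is evaluated with the volume element and the energy density of the new slices, $\z$ changes by at most $C\la^2/t=C\ve^2t^{-1/3}$. The bound \eq{intro} thus holds on these slices too.

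At linear order, the perturbation of $\Pi$ is $P_\varphi/a^3$ in the notation of \cite{akk}. The condition of uniform phase then becomes $c\,\varphi+d\,P_\varphi=0$ with
\begin{equation}
c=\frac{a^3\dot{\bar\f}}{\dot{\bar\f}^2-\bar\f\ddot{\bar\f}},\qquad d=-\frac{\bar\f}{\dot{\bar\f}^2-\bar\f\ddot{\bar\f}}.
\end{equation}
This is a member of the family introduced there, with the same normalization $c\dot{\bar\f}/a^3+d\ddot{\bar\f}=1$.

We close with an example in which $L_*$ can be computed. Inside a ball in $T^3$, take
\begin{equation}
\hat g=\frac{dr^2}{1-\kappa(r)r^2}+r^2d\Omega^2.
\end{equation}
Here $\kappa$ is smooth and nonincreasing, equals $\kappa_c>0$ near $r=0$, vanishes for $r\ge r_0$, and obeys $\kappa r^2<1$. Outside the ball $\hat g$ is flat. The solution of \eq{dust} and \eq{bb} is the Lema\^{\i}tre-Tolman-Bondi metric with areal radius $r{\cal A}$, where
\begin{equation}
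(\del_\tau{\cal A})^2=\frac4{9{\cal A}}-\kappa,\qquad {\cal A}\big|_{\tau=0}=0.
\end{equation}
The function $y=\del{\cal A}/\del\kappa$ starts as $-\frac9{20}\tau^{4/3}$ and obeys $\del_\tau^2y=4y/(9{\cal A}^3)$, so it remains negative. It follows that $\del_r(r{\cal A})\ge{\cal A}$, and no shells cross. The solution is smooth until the center collapses at $\tau=4\pi/(9\kappa_c^{3/2})$, which gives
\begin{equation}
L_*=\left(\frac{4\pi}9\right)^{1/3}\kappa_c^{-1/2}.
\end{equation}
The region $r\le r_0$ enters the horizon at $\la=2r_0/3$, which is much smaller than $L_*$ when the amplitude $\kappa_cr_0^2$ is small. As $L\to L_*$, the central density contrast exceeds any given value. In this example $\z$ is thus conserved to order $\ve^2$ through re-entry and turnaround, and up to an arbitrarily large fixed overdensity.

\section{\leftline{Conclusions}}

The singularity of the comoving curvature perturbation during reheating was resolved in the free theory in \cite{akk}. For an inflaton that is massive at its minimum, we have shown that a smooth conserved variable also exists in the full classical theory, and that its conservation does not end at the Hubble scale. The error is controlled by $k^2/(a^2mH)$, which decreases with time. The result holds for smooth data of any amplitude, until the dust spacetime determined by the primordial metric ceases to be smooth.

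The result has several limitations. The data contain a single long scale, so the short quantum fluctuations that may fragment the inflaton are not included. The constants depend on the potential, and a strong transient self-resonance can make the admissible values of $\ve$ very small. We have not treated the decay of the inflaton into other fields, or minima with $V''(0)=0$. Finally, unlike \cite{akk}, we have not constructed a reduced action for $\z$ alone. It would be interesting to derive the interacting action on the slices of uniform phase, since this would give a setting for loop calculations during reheating.

\appendix

\section{The separate universes and their linear perturbations}\label{apA}

In this appendix we set $\ve=0$ and omit the subscript. Let $\sigma^i{}_j$ be the traceless part of $K^i{}_j$ and $\sigma^2=\sigma^i{}_j\sigma^j{}_i$. Then
\begin{equation}\label{a1}
\sigma^i{}_j\propto\frac1{\sqrt h},\qquad \tfrac23K^2=2\rho+\sigma^2,\qquad \dot K=-\tfrac32(\Pi^2+\sigma^2).
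\end{equation}
For all small $\delta'$, the set $|\f|<\delta$, $0<K<\delta'$ is open and forward invariant, because $K$ decreases and $\f^2\le4V\le4K^2/3$ in it. By (b) and the compactness of $T^3$, all the separate universes have entered this set by a common time. So $K\to0$ uniformly in $x$, and $\f$ and $\Pi$ are of order $K$. Until \eq{a3}, the estimates are in the supremum norm.

The variable $\tilde K=K+\frac34\f\Pi$ obeys $\dot{\tilde K}=-\frac12K^2-\frac34\sigma^2+O(K^3)$, that is
\begin{equation}\label{a2}
\del_t\tilde K^{-1}=\frac12+\frac{3\sigma^2}{4K^2}+O(K).
\end{equation}
Since $0\le\sigma^2\le\frac23K^2$, we get $1-o(1)\le tK\le2+o(1)$. In particular, $\sqrt h\ge ct^{1/2}$ for some $c>0$. The identity \eq{id} gives $\dot{\cal N}=O(K^2){\cal N}$ at late times, so $\sqrt h\rho$ stays between two positive constants. By \eq{a1}, $\sigma^2/K^2\le\sigma^2/(3\rho)=O(t^{-1/2})$. Inserting this in \eq{a2}, and then using \eq{a1} again, we find
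\begin{equation}\label{a3}
\chi=2+O(t^{-1/2}),\qquad p^2+q^2=\tfrac83+O(t^{-1/2}).
\end{equation}

To control derivatives, note that $\chi$ and $w=e^{-it}(q+ip)$ obey the closed system
\begin{equation}
t\del_t\chi=\chi-\chi^2+3t^2V(p/t),\qquad t\del_tw=w-e^{-it}\left[\chi q+p^2W(p/t)\right].
\end{equation}
For $z=(\chi,w)$ this has the form $t\del_tz=F(t,z)+O(1/t)$, where $F$ is polynomial in $z$ and $2\pi$-periodic in $t$. The remainder is $O(1/t)$ together with all its $z$-derivatives. The mean of $F$ over $t$ is
\begin{equation}
\bar F=\left(\chi-\chi^2+\tfrac34|w|^2,\;(1-\tfrac12\chi)w\right).
\end{equation}
The self-interaction does not contribute, since $e^{-it}p^2$ has zero mean.

Let $S(t,z)$ be a periodic solution of $\del_tS=F-\bar F$. For large $t$, the change of variables $z'=z-S(t,z)/t$ is close to the identity and gives $t\del_tz'=\bar F(z')+O(1/t)$. Writing $z'=(\chi',re^{i\vartheta})$, we obtain
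\begin{equation}\label{a4}
t\del_t\chi'=\chi'-\chi'^2+\tfrac34r^2+O(1/t),\qquad t\del_tr=(1-\tfrac12\chi')r+O(1/t),\qquad t\del_t\vartheta=O(1/t).
\end{equation}
At $(\chi',r^2)=(2,\frac83)$, the Jacobian of the leading terms has the eigenvalues $-1$ and $-2$ in the $(\chi',r)$ plane, and $0$ along $\vartheta$. By \eq{a3}, the linearization along the actual solution differs from this diagonalizable matrix by $O(t^{-1/2})$, which is integrable against $dt/t$. Gronwall's inequality then shows that the forward propagator of the linearized system is bounded, uniformly in $x$ and in both of its time arguments.

We now differentiate \eq{a4} with respect to $x$, and show by induction on $|\alpha|\ge1$ that $\del^\alpha(\chi',r)=O(t^{-1/2})$ and $\del^\alpha\vartheta=O(1)$. These derivatives obey the linearized system with a source. Each term of the source either contains two lower derivatives of $(\chi',r)$ or carries a factor $1/t$, so the source is $O(1/t)$. The derivatives are therefore bounded, and the eigenvalues $-1$ and $-2$ then give the stated decay. Thus \eq{a3} holds in every $C^r$, and $p$ and $q$ are bounded in every $C^r$.

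The traceless part of $\chi^i{}_j$ obeys $t\del_t\chi^{\rm tf}=(1-\chi)\chi^{\rm tf}$ and is $O(1/t)$. The metric and the frame obey linear equations whose coefficients are multiples of $\chi^i{}_j-\frac23\delta^i_j=O(t^{-1/2})$. They converge, together with their inverses, at the rate $t^{-1/2}$. This proves \eq{asy}.

Finally, the full linearized system is triangular. One solves first for $(\chi,p,q)$, then for $\chi^{\rm tf}$, and then for $g$ and $f$. Each diagonal block has a bounded propagator, and the couplings between the blocks are bounded. For $\nu>0$ we have $\int_1^tt'^{\nu}dt'/t'\le t^\nu/\nu$, so smooth initial values and a source $O(t^\nu)$ give a solution bounded by $Ct^\nu$. Spatial derivatives obey the same bound by induction, since the only unbounded coefficient, $tJ$, does not depend on $x$.

\section{The symmetric hyperbolic form of the field equations}\label{apB}

In this appendix we derive \eq{hyp}, following the vacuum construction of \cite{fs}. All curvatures and covariant derivatives here refer to the physical spatial metric $\ve^{-2}h$. We define
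\begin{equation}
D_{E_b}E_c=\epsilon_{acd}\Gamma_{ab}E_d,\qquad \omega_{ab}=t\Gamma_{ab},\qquad (\curl X)_{ab}=\epsilon_{bcd}E_c(X_{ad}).
\end{equation}
The symbol $\simeq$ denotes equality up to a quadratic form in $(K_{ab},\Gamma_{ab},E_a\f,\Pi)$ with constant coefficients.

The Einstein tensor of the slice is ${\cal G}_{ab}\simeq(\curl\Gamma)_{ab}$. The first equation in \eq{adm} gives $\dot K_{ab}\simeq-{\cal G}_{ab}+(V-\frac12R)\delta_{ab}$, and the Hamiltonian constraint gives $R\simeq2V$. Therefore
\begin{equation}\label{b1}
\dot K_{ab}\simeq-(\curl\Gamma)_{ab}.
\end{equation}
Parallel transport of the frame and the Codazzi equation give
\begin{equation}
\dot\Gamma_{ab}+\Gamma_{ac}K_{cb}=\epsilon_{acd}D_cK_{db}\simeq(\curl K)_{ba}.
\end{equation}
The antisymmetric part of $\curl K$ is fixed by the momentum constraint, since $\epsilon_{abc}(\curl K)_{ab}\simeq D_cK-D_aK_{ac}=-\Pi E_c\f\simeq0$. Therefore
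\begin{equation}\label{b2}
\dot\Gamma_{ab}\simeq(\curl K)_{ab}.
\end{equation}
The remaining equations are
\begin{align}
&\del_t(E_a\f)=E_a\Pi-K_{ab}E_b\f,\qquad \dot\Pi\simeq E_aE_a\f-\f-\f^2W(\f),\nonumber\\
&\dot\f=\Pi,\qquad t\del_tf_a^i=\tfrac23f_a^i-\chi_{ab}f_b^i.\label{b3}
\end{align}
The quadratic terms omitted from the equation for $\Pi$ are $K\Pi$ and a multiple of $\Gamma E\f$, so they are linear in the scalar field.

Since $\epsilon_{bcd}=-\epsilon_{dcb}$, the derivative terms of \eq{b1} and \eq{b2} form a symmetric matrix, as in Maxwell's equations. The same is true of the derivative terms of \eq{b3}. We now multiply the equations for $K_{ab}$, $\Gamma_{ab}$, $E_a\f$, $\Pi$ and $\f$ by $t^2$ and use $tE_a=\la f_a^i\del_i$. This gives \eq{hyp}, where $Q$ is the sum of the term $-p^2W(p/t)$ and a quadratic polynomial with constant coefficients and no constant term.

For dust, \eq{b1} and \eq{b2} hold with $E_a\f$ set to zero and $\Pi^2$ replaced by $\rho$. Together with the transport equations for $f$ and $\vr$, they form a system of the type \eq{hyp} with $J=0$.

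\section{Uniqueness of the dust solution}\label{apC}

Let $Z$ be the difference of the fields $(g,\chi^i{}_j,\vr)$ for two smooth solutions of \eq{dust} and \eq{bb} with the same $\hat g$. It obeys
\begin{equation}
\tau\del_\tau Z={\cal B}Z+\la^2{\cal L}Z,
\end{equation}
where ${\cal L}$ is a second order spatial operator whose coefficients are bounded, with all their derivatives, as $\tau\to0$. The matrix ${\cal B}$ is the linearization at $(\hat g,\frac23\delta^i_j,\frac43)$ and is triangular. It equals $-1$ on $\chi^{\rm tf}$, has the eigenvalues $-1$ and $-2$ on $(\chi,\vr)$, and vanishes on $g$, which is sourced only by these decaying components. Its forward propagator is therefore bounded in every $C^r$. Since $Z\to0$ as $\tau\to0$, we have
\begin{equation}
\|Z(\tau)\|_{C^r}\le C\int_0^\tau\tau'^{2/3}\,\|Z(\tau')\|_{C^{r+2}}\,\frac{d\tau'}{\tau'}.
\end{equation}
Iterating this inequality shows that $Z=O(\tau^n)$ for every $n$.

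We give the two solutions parallel frames with the same limit at $\tau=0$. By the transport equation, the frames also differ by $O(\tau^n)$, and so do the vectors $U$ and $U'$ of their hyperbolic variables. The estimate \eq{e2} with ${\cal R}=0$ gives
\begin{equation}
\|(U-U')(\tau)\|_3\le(\tau/\tau_1)^{C_0}\,\|(U-U')(\tau_1)\|_3,
\end{equation}
with $C_0$ independent of $\tau_1<\tau$. Taking $n>C_0$ and letting $\tau_1\to0$, we conclude that the two solutions coincide.

\end{document}
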